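\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\SU}{\sA(\RR_{\geq 1})}
\newcommand{\TP}{\sA(\RR_{>0})}
\newcommand{\one}{\mathbf{1}}

\title{Superunitary regions via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Gunawan and Muller that the superunitary region of a finite type cluster algebra is cellular homeomorphic to the generalized associahedron. Linearizing the logarithms of the cluster variables produces a polytope with the required faces, and an explicit flow carries this polytope onto the region. The only result needed from cluster theory is the positive Laurent phenomenon. As a by-product, the largest entry among the friezes of a given Dynkin type occurs in a unitary frieze.
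\end{abstract}

\maketitle

\begin{figure}[h!t]
\begin{tikzpicture}[scale=3.2]
  \draw[->] (-.1,0) -- (1.3,0) node[right] {$u_1$};
  \draw[->] (0,-.1) -- (0,1.3) node[above] {$u_2$};
  \filldraw[fill=blue!10,thick] (0,0)
    -- plot[domain=1:2] ({ln(\x+1)},{ln(\x)})
    -- plot[domain=2:1] ({ln(\x+1)},{ln(1+2/\x)})
    -- plot[domain=2:1] ({ln(\x)},{ln(\x+1)}) -- cycle;
  \draw[dashed,fill=blue!25] (0,0) -- (.693,0) -- (1.011,.637)
    -- (.637,1.011) -- (0,.693) -- cycle;
  \node at (.48,.48) {$P$};
\end{tikzpicture}
\caption{The $A_2$ superunitary region in logarithmic coordinates, and its linearization $P$}
\label{fig: A2}
\end{figure}

\section{Summary of results}

\subsection{Superunitary regions}

Let $\sA$ be a cluster algebra. Its \textbf{totally positive region} $\TP$ consists of the ring homomorphisms $p:\sA\to\RR$ with $p(y)>0$ for all cluster variables $y$. It carries the coarsest topology making $p\mapsto p(a)$ continuous for all $a\in\sA$. Requiring $p(y)\geq 1$ instead defines the \textbf{superunitary region} $\SU\subset\TP$ of \cite{GM22}.

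A \textbf{subcluster} is a subset of a cluster. The \textbf{subcluster face} $\SU_Z$ of a subcluster $Z$ is the set of $p\in\SU$ such that the cluster variables with $p(y)=1$ are exactly those in $Z$. A \textbf{generalized associahedron} of $\sA$ is a convex polytope whose poset of non-empty faces is dual to the poset of subclusters \cite{CFZ02}. Any two such polytopes are cellular homeomorphic, by matching their barycentric subdivisions.

We reprove the main theorem of \cite{GM22} in the following form.

\begin{thmA}
Let $\sA$ be of finite type. There are a generalized associahedron $P$ of $\sA$ and a homeomorphism $\Phi:P\to\SU$ which, for every subcluster $Z$, maps the relative interior of the face indexed by $Z$ onto $\SU_Z$. Hence the subcluster faces make $\SU$ a regular CW complex, and $\Phi$ is a cellular homeomorphism.
\end{thmA}

The map we construct even extends to a diffeomorphism between open neighborhoods.

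\subsection{Linearization}

In the logarithmic coordinates $u\in\RR^r$ of a cluster, the logarithm of each cluster variable $y$ is a convex function $L_y$, and $\SU$ is given by the inequalities $L_y\geq0$. Replacing each $L_y$ by its tangent plane at the origin gives
\begin{equation}\label{eq: P}
P:=\{u\in\RR^r \mid L_y(0)+\nabla L_y(0)\cdot u\geq 0\text{ for all cluster variables }y\}.
\end{equation}
Jensen's inequality shows that $P$ is a generalized associahedron and that $\SU$ is compact (Section \ref{section: linear}). Rescaling the graphs of the $L_y$ interpolates between these two sets, and we write down a vector field which follows the faces as they move (Section \ref{section: flow}).

\begin{ex}
In type $A_2$, the cluster variables are $x_1$, $x_2$, $\frac{1+x_2}{x_1}$, $\frac{1+x_1+x_2}{x_1x_2}$, and $\frac{1+x_1}{x_2}$. With $u_i=\log x_i$, the polytope $P$ is the pentagon in Figure \ref{fig: A2}:
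\[
u_1\geq0,\quad u_2\geq0,\quad u_1-\tfrac12u_2\leq\log2,\quad
\tfrac23(u_1+u_2)\leq\log 3,\quad u_2-\tfrac12u_1\leq\log2.
\]
\end{ex}

\subsection{Application to friezes}

Our proof of compactness gives a sharp bound. For a cluster $C$, the \textbf{unitary point} $\one_C\in\SU$ is the homomorphism sending every element of $C$ to $1$.

\begin{thmB}
Let $\sA$ be of finite type. Every cluster variable $y$ satisfies
$p(y)\leq\max_C\one_C(y)$ for all $p\in\SU$, where $C$ runs over the clusters.
\end{thmB}

Section \ref{section: friezes} translates this into a statement about friezes.

\subsection{Relation to earlier work}

To our knowledge, the only earlier proof of Theorem A is the original one, which is an induction on rank using deletion maps between cluster algebras. Besides the positive Laurent phenomenon, it relies on the positivity and atomicity of the cluster monomial basis, the mutation-connectedness of the clusters containing a given subcluster, the polytopality theorem of \cite{CFZ02}, and the generalized Sch\"onflies theorem. None of these further results is used here; in particular, the existence of generalized associahedra is proved along the way. Muller \cite{Mul23} has given a short proof that Dynkin friezes are finite in number, but not of Theorem A.

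Several of our ideas have precedents.
\begin{itemize}
\item The convexity of $L_y$ is a standard property of positive Laurent polynomials. Ishibashi \cite{Ish26} uses it to find fixed points in $\TP$. Copies of the cluster fan in the tangent spaces of the positive $\mathcal{X}$-variety appear in \cite{AIK22}.
\item Lemma \ref{lemma: polytope} is a variant of the criterion in \cite[Lemma 2.1]{CFZ02} and of the walk along edges in \cite[Section 3]{BCDMTY18}. Its proof is the optimality test of the simplex method.
\item The flow adapts the usual proof of Ehresmann's fibration theorem \cite{Ehr51}. Its partition of unity is modeled on Wachspress--Warren barycentric coordinates \cite{War96}.
\end{itemize}

\section{Recollections on cluster algebras}

\begin{conv}
As in \cite{GM22}, $\sA$ is a skew-symmetrizable cluster algebra over $\ZZ$ with no frozen variables. We write $r$ for its rank and $V$ for its set of cluster variables, and we assume $\sA$ is of finite type, so that $V$ is finite. Clusters are regarded as $r$-element subsets of $V$.
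\end{conv}

\subsection{Positivity}

Mutating a cluster $C$ at $x\in C$ yields a cluster $\mu_xC$, in which $x$ is replaced by a variable $x'\notin C$ such that $xx'$ is a sum of two monomials in $C\smallsetminus\{x\}$. Beyond this definition, we need one theorem. Its Laurent property is due to \cite{FZ02}, and its positivity to \cite{LS15} in the skew-symmetric case and \cite[Theorem 4.10]{GHKK18} in general.

\begin{thm}[Positive Laurent phenomenon]\label{thm: positivity}
For each $y\in V$ and each cluster $C$, there is a finite expansion
\begin{equation}\label{eq: laurent}
y=\sum_m c_m\prod_{x\in C}x^{m_x}
\end{equation}
with distinct exponents $m\in\ZZ^C$ and coefficients $c_m\in\ZZ_{\geq1}$.
\end{thm}

The next fact is well known. We include a proof, whose first step follows \cite[Section 2.2]{GM22}.

\begin{lemma}\label{lemma: monomial}
If $y\in V$ is a Laurent monomial $\prod_{x\in C}x^{m_x}$ in a cluster $C$, then $y\in C$.
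\end{lemma}

\begin{proof}
Suppose some $m_x<0$. In the cluster $\mu_xC$, the variable $y$ is a Laurent monomial divided by a positive power of the binomial $xx'$. Since $y$ is an integral Laurent polynomial in $\mu_xC$, the binomial is a unit in the ring of such polynomials. This is impossible, because its coefficients sum to $2$. So all $m_x\geq0$.

Now take a cluster $C'$ containing $y$. Each $x\in C$ with $m_x>0$ divides the unit $y$ in the ring of integral Laurent polynomials in $C'$, so it is a Laurent monomial in $C'$. By the first paragraph, it is an ordinary monomial in $C'$, necessarily of positive degree. Since $y$ has degree $1$ in $C'$, we get $\sum m_x=1$, and so $y\in C$.
\end{proof}

\subsection{Logarithmic coordinates}

For any cluster $C$, the map $p\mapsto(\log p(x))_{x\in C}$ is a homeomorphism $\TP\to\RR^C$. Indeed, by Theorem \ref{thm: positivity}, any positive values on $C$ extend uniquely to a totally positive point $p$, and every $p(a)$ is a Laurent polynomial in these values. By \eqref{eq: laurent}, the transition maps between these charts are smooth.

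Fix an initial cluster and use its chart to identify $\TP$ with $\RR^r$. For $y\in V$, let $L_y:\RR^r\to\RR$ be the logarithm of the value of $y$, and let $L:=(L_y)_{y\in V}:\RR^r\to\RR^V$. Then
\[
\SU=\{u\in\RR^r\mid L_y(u)\geq0\text{ for all }y\in V\}.
\]
Since the transition maps are diffeomorphisms,
\begin{equation}\label{eq: basis}
\{\nabla L_x(q)\}_{x\in C}\text{ is a basis of $\RR^r$, for every cluster $C$ and every $q\in\RR^r$.}
\end{equation}

\section{Linearized regions are generalized associahedra}\label{section: linear}

In this section, we study the polyhedra whose normal vectors are the gradients of the $L_y$ at a point $q\in\RR^r$. For $h\in\RR^V$, set
\[
P_q(h):=\{v\in\RR^r\mid h_y+\nabla L_y(q)\cdot v\geq0\text{ for all }y\in V\}.
\]
Thus the polyhedron in \eqref{eq: P} is $P=P_0(L(0))$. The \textbf{tight set} of a point $v\in P_q(h)$ is the set of $y$ for which equality holds.

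\subsection{Slacks}

By \eqref{eq: basis}, each cluster $C$ determines a unique $v_C\in\RR^r$ with $h_x+\nabla L_x(q)\cdot v_C=0$ for all $x\in C$. The \textbf{slack} of $y\in V$ at $C$ is
\[
\sigma^q_{C,y}(h):=h_y+\nabla L_y(q)\cdot v_C=h_y-\sum_{x\in C}\kappa_xh_x,
\]
where $\kappa\in\RR^C$ is defined by $\nabla L_y(q)=\sum_{x\in C}\kappa_x\nabla L_x(q)$. Note that the slack is linear in $h$.

\begin{lemma}\label{lemma: jensen}
For all $p,q\in\RR^r$, all clusters $C$, and all $y\in V$,
\[
\sigma^q_{C,y}(L(p))\geq\sigma^q_{C,y}(L(q)).
\]
If $y\notin C$, then the right-hand side is positive.
\end{lemma}

\begin{proof}
Write $z(p):=(L_x(p))_{x\in C}$, so that \eqref{eq: laurent} reads $e^{L_y(p)}=\sum_m c_me^{m\cdot z(p)}$. The numbers $\theta_m:=c_me^{m\cdot z(q)-L_y(q)}$ are positive and sum to $1$, and the chain rule gives $\kappa=\sum_m\theta_m m$. By concavity of the logarithm,
\[
L_y(p)=\log\sum_m\theta_m\frac{c_me^{m\cdot z(p)}}{\theta_m}\;\geq\;\kappa\cdot z(p)+\sum_m\theta_m\log\frac{c_m}{\theta_m},
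\]
with equality when $p=q$. Therefore
\[
\sigma^q_{C,y}(L(p))\geq\sum_m\theta_m\log\frac{c_m}{\theta_m}=\sigma^q_{C,y}(L(q)).
\]
Since $c_m\geq1\geq\theta_m$, this sum is positive unless \eqref{eq: laurent} is a single term with coefficient $1$. In that case, $y\in C$ by Lemma \ref{lemma: monomial}.
\end{proof}

When $C$ is the initial cluster, the lemma says that $L_y$ lies above its tangent planes. So $L_y$ is convex on $\RR^r$.

\subsection{Recognizing generalized associahedra}

\begin{lemma}\label{lemma: polytope}
Suppose that $\sigma^q_{C,y}(h)>0$ for all clusters $C$ and all $y\notin C$. Then $P_q(h)$ is the convex hull of the points $v_C$, and the tight sets of its points are exactly the subclusters. In particular, $P_q(h)$ is a generalized associahedron.
\end{lemma}

\begin{proof}
The hypothesis says that $v_C$ lies in $P_q(h)$ and has tight set $C$. For $x\in C$, the vector $e_x:=v_{\mu_xC}-v_C$ therefore pairs positively with $\nabla L_x(q)$ and is orthogonal to $\nabla L_{y}(q)$ for all other $y\in C$. If $v\in P_q(h)$, then $v-v_C$ pairs non-negatively with every vector in the basis \eqref{eq: basis}, so it is a non-negative combination of the $e_x$.

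Given a linear functional $\varphi$, choose among the finitely many clusters one which minimizes $\varphi(v_C)$. Then $\varphi(e_x)\geq0$ for all $x\in C$, and so $\varphi\geq\varphi(v_C)$ on $P_q(h)$. Hence no hyperplane strictly separates a point of $P_q(h)$ from the convex hull of the $v_C$, and the two sets coincide.

The tight set of a convex combination $\sum\lambda_Cv_C$ is the intersection of the clusters with $\lambda_C>0$, which is a subcluster. Every subset $Z$ of a cluster $C$ arises in this way, since it is the intersection of $C$ with the $\mu_xC$ for $x\in C\smallsetminus Z$. Finally, in any polyhedron, the points with a given tight set form the relative interior of a face, and inclusion of faces is reverse inclusion of tight sets.
\end{proof}

By Lemma \ref{lemma: jensen}, the hypothesis holds for $h=L(q)$. In particular, $P$ is a generalized associahedron.

\subsection{Compactness}

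\begin{proof}[Proof of Theorem B]
Let $q\in\SU$ and $h:=L(q)$, so that $0\in P_q(h)$. By Lemma \ref{lemma: polytope}, the value of the affine function $v\mapsto h_y+\nabla L_y(q)\cdot v$ at $0$ is at most its value at some $v_C$. Applying Lemma \ref{lemma: jensen} with $p=\one_C$ gives
\[
L_y(q)\leq\sigma^q_{C,y}(L(q))\leq\sigma^q_{C,y}(L(\one_C))=L_y(\one_C),
\]
where the last step uses $L_x(\one_C)=0$ for $x\in C$.
\end{proof}

The coordinates on $\RR^r$ are among the $L_y$, so the closed set $\SU$ is bounded, hence compact.

\section{The polytope flows onto the superunitary region}\label{section: flow}

\subsection{A family of regions}

For $y\in V$, define a smooth function on $\RR\times\RR^r$ by
\[
G_y(s,u):=L_y(0)+\int_0^1\nabla L_y(tsu)\cdot u\,dt=
\begin{cases}
L_y(0)+\dfrac{L_y(su)-L_y(0)}{s}&\text{if }s\neq0,\\[2mm]
L_y(0)+\nabla L_y(0)\cdot u&\text{if }s=0.
\end{cases}
\]
Its gradient with respect to $u$ is $\nabla L_y(su)$. Let
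\[
K:=\{(s,u)\in[0,1]\times\RR^r\mid G_y(s,u)\geq0\text{ for all }y\in V\}.
\]
The slice of $K$ at $s=0$ is $P$, and the slice at $s=1$ is $\SU$.

\begin{lemma}\label{lemma: family}
The set $K$ is compact, and $\{y\in V\mid G_y(s,u)=0\}$ is a subcluster for every $(s,u)\in K$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$, the convexity of $L_y$ gives $G_y(s,u)\leq L_y(u)$. So $K$ is a closed subset of the compact set $[0,1]\times\SU$.

Let $(s,u)\in K$ and $h:=(G_y(s,u))_{y\in V}$. Take a cluster $C$ and $y\notin C$, and abbreviate $\sigma:=\sigma^0_{C,y}$. If $s>0$, then linearity and Lemma \ref{lemma: jensen} give
\[
\sigma(h)=\sigma(L(0))+\frac{\sigma(L(su))-\sigma(L(0))}{s}\geq\sigma(L(0))>0.
\]
By continuity, $\sigma(h)\geq\sigma(L(0))>0$ also holds when $s=0$. Thus Lemma \ref{lemma: polytope} applies to $P_0(h)$. This polytope contains the origin, whose tight set is $\{y\mid h_y=0\}$.
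\end{proof}

\subsection{Proof of Theorem A}

By \eqref{eq: basis} and Cramer's rule, each cluster $C$ determines a unique smooth vector field $D_C=\partial_s+\xi_C(s,u)\cdot\nabla_u$ on $\RR\times\RR^r$ such that
\[
D_CG_x=\partial_sG_x+\xi_C\cdot\nabla L_x(su)=0\qquad\text{for all }x\in C.
\]
We average these fields, setting
\[
w_C:=\prod_{y\in V\smallsetminus C}G_y,\qquad W:=\sum_Cw_C,\qquad D:=\frac1W\sum_Cw_CD_C.
\]
At a point of $K$, every $w_C$ is non-negative, and Lemma \ref{lemma: family} shows that at least one is positive. So $D$ is a smooth vector field on the open neighborhood $U:=\{W>0\}$ of $K$. Since $Ds=1$, its integral curves are parametrized by $s$.

Fix $y\in V$. If $y\in C$, then $D_CG_y=0$, and if $y\notin C$, then $G_y$ is a factor of $w_C$. Hence
\[
DG_y=\psi_y\,G_y
\]
for a smooth function $\psi_y$ on $U$. Along an integral curve, $G_y$ thus solves a homogeneous linear differential equation, so its sign (positive, zero, or negative) is constant.

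It follows that an integral curve which meets $K$ stays in $K$ as long as $0\leq s\leq1$. Because $K$ is a compact subset of $U$, such a curve is defined on all of $[0,1]$. Flowing from $s=0$ to $s=1$ therefore gives a map
\[
\Phi:P\to\SU,
\]
and flowing backwards gives its inverse. By smooth dependence on initial conditions, $\Phi$ is a homeomorphism, and it extends to a diffeomorphism between open neighborhoods.

As signs are preserved, $y$ is in the tight set of $u\in P$ if and only if $L_y(\Phi(u))=0$. So $\Phi$ maps the relative interior of the face of $P$ indexed by $Z$ onto $\SU_Z$. The relative interiors of the faces of a polytope are the cells of a regular CW complex, and $\Phi$ transports this structure to $\SU$. \qed

\section{Bounds on friezes of Dynkin type}\label{section: friezes}

Positive integral friezes of a Dynkin type correspond to the points $p\in\SU$ of the associated cluster algebra at which all cluster variables are integers, and the entries of the frieze are the numbers $p(y)$ \cite[Section 6]{GM22}. By Theorem \ref{thm: positivity}, each $\one_C$ is such a point; the resulting friezes are called \textbf{unitary}. Theorem B now gives the following.

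\begin{coro}
Each Dynkin type has only finitely many positive integral friezes, and the largest entry among them occurs in a unitary frieze.
\end{coro}

The finiteness is due to \cite{GM22}. The largest entries have been studied one type at a time in \cite{CdSG24,Zha26,Spr26}; the corollary does not compute them, but it reduces the question to unitary friezes in all types at once.

\end{document}
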